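\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\f}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Constant Factor in the Six-Vertex Model]
{The Six-Vertex Model with Domain Wall Boundary Conditions. Constant Factor and Complete Asymptotic Expansion}
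\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleher and Fokin proved that in the disordered phase the partition function of the six-vertex model with domain wall boundary conditions is $Z_N=CN^\kappa F^{N^2}(1+O(N^{-\ep}))$, with explicit $F$ and $\kappa$ and an undetermined constant $C$. We evaluate $C$ in the whole phase. We also expand $\ln Z_N$ to all orders and compute the first three corrections. The formula for $C$ remains valid uniformly up to the critical line $\Delta=-1$, where it reduces to a closed form and the leading correction is $-1/(24\ln^2N)$. In the antiferroelectric phase we evaluate the constant in the asymptotics of Bleher and Liechty, and we show that the error is exponentially small. Thus the constant factor is found for all $\Delta<1$. The proofs compare the Izergin--Korepin determinant with an exactly solvable one and analyze the ratio as a Fredholm determinant.
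\end{abstract}

\maketitle

\section{Introduction}

A configuration of the six-vertex model is an orientation of the edges of the $N\times N$ square grid in which exactly two arrows enter each vertex. Under the domain wall boundary conditions (DWBC), the external vertical edges are directed inward and the external horizontal edges outward. Reversal of arrows splits the six states of a vertex into three pairs. They receive the weights $a,b,c>0$, where $c$ belongs to the pair with opposite horizontal arrows. The partition function $Z_N$ is the total weight of all configurations, the weight of a configuration being the product over its vertices.

The phase of the model depends on $\Delta=(a^2+b^2-c^2)/(2ab)$. This paper concerns the region $\Delta<1$. It consists of the disordered phase $|\Delta|<1$, where, up to a common factor,
\begin{equation}\label{D}
a=\sin(\ga-t),\quad b=\sin(\ga+t),\quad c=\sin2\ga,\qquad |t|<\ga<\tfrac\pi2,
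\end{equation}
the antiferroelectric phase $\Delta<-1$, where
\begin{equation}\label{AF}
a=\sinh(\ga-t),\quad b=\sinh(\ga+t),\quad c=\sinh2\ga,\qquad |t|<\ga,
\end{equation}
and the critical line $\Delta=-1$, where
\begin{equation}\label{CL}
a=1-\z,\quad b=1+\z,\quad c=2,\qquad |\z|<1.
\end{equation}
In the first two cases we set $\z=t/\ga$, and we refer to (\ref{CL}) as the case $\ga=0$. We write
\[
\f=\frac{\pi(1+\z)}2,\qquad \nu=2N\sin\f=2N\cos\frac{\pi\z}2 .
\]

The DWBC go back to Korepin \cite{Kor}. Izergin \cite{Ize} solved Korepin's recursion, see also \cite{ICK}, with the result
\begin{equation}\label{IK}
Z_N=\frac{(ab)^{N^2}}{\bigl(\prod_{n=0}^{N-1}n!\bigr)^2}\,\tau_N,\qquad
\tau_N=\det\bigl(\phi^{(i+k)}\bigr)_{0\le i,k<N},\qquad \phi=\frac c{ab}.
\end{equation}
The derivatives are taken in $t$, or in $\z$ on the critical line. Korepin and Zinn-Justin \cite{KZ} and Zinn-Justin \cite{Z} derived the free energy from (\ref{IK}). Bleher and Fokin \cite{BF} then proved, by the Riemann--Hilbert method, that in the disordered phase
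\begin{equation}\label{BF}
Z_N=CN^\kappa F^{N^2}\bigl(1+O(N^{-\ep})\bigr)
\end{equation}
for some $C>0$ and $\ep>0$, where
\begin{equation}\label{Fk}
F=\frac{\pi ab}{2\ga\sin\f},\qquad \kappa=\frac1{12}-\frac{2\ga^2}{3\pi(\pi-2\ga)}.
\end{equation}
Bleher and Liechty \cite{BL2} obtained $Z_N=C\vartheta_4(N\f)F^{N^2}(1+O(N^{-1}))$ in the antiferroelectric phase, with $F$ as in (\ref{AFC}) below. The critical line was studied by Bogoliubov, Kitaev and Zvonarev \cite{BKZ} and by Bleher and Bothner \cite{BB1}. In all three cases $C$ was left undetermined. The Toda equation for $\tau_N$ controls the dependence of $C$ on $\z$, see \cite{BB1}, \cite{BL3}, but not its dependence on $\ga$. To our knowledge, for $\Delta<1$ the value of $C$ has been available only where $Z_N$ has a product formula: on the free fermion line, and at the points of the 1- and 3-enumerations of alternating sign matrices (ASMs). For $\Delta\ge1$, see \cite{BL1}, \cite{BB2}.

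To state the main result, put
\[
p=\frac{\pi}{2\ga},\qquad q=p-1,\qquad \be=\frac2q=\frac{4\ga}{\pi-2\ga},
\]
and define $C_0(\ga)$ by
\begin{equation}\label{C0}
\ln C_0(\ga)=\int_0^\infty\left[\frac{J(s)^2}4-\frac1{4\sinh^2\frac s2}-\kappa e^{-s}\right]\frac{ds}s,
\end{equation}
where
\begin{equation}\label{J}
J(s)=\coth\frac{\ga s}{\pi}-\coth\frac{\ga s}{\pi-2\ga}.
\end{equation}

\begin{theo}\label{main}
In the disordered phase, the constant in (\ref{BF}) is
\begin{equation}\label{C}
C=C_0(\ga)\left(2\cos\frac{\pi t}{2\ga}\right)^{\kappa}.
\end{equation}
Moreover, there are trigonometric polynomials $\Theta_{jk}$ of degree at most $k$, with coefficients depending only on $\ga$ and $t$, such that for every integer $M\ge2$, as $N\to\infty$,
\begin{equation}\label{exp}
\ln\frac{Z_N}{C_0(\ga)\,\nu^\kappa F^{N^2}}
=\sum_{\substack{j,k\ge0\\ 2\le j+k<M}}\frac{\Theta_{jk}(2N\f)}{\nu^{j\be+k}}
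+O\bigl(N^{-M\min(1,\be)}\bigr).
\end{equation}
The first three of them are
\begin{equation}\label{first}
\Theta_{02}=\frac{\kappa(1-\kappa)}2-\frac{2+\cos2\f}3\,\mu,\qquad
\Theta_{11}(x)=-2B\cos x,\qquad \Theta_{20}=-\frac{B^2}{\be^2},
\end{equation}
where
\begin{equation}\label{muB}
\mu=\frac\kappa4+\frac1{60}\left(\frac78+\frac1{p^3}-\frac1{q^3}\right),\qquad
B=\frac{\Ga(1+\frac\be2)^2}{\pi p^{1+\be}}\,\sin\frac{\pi\be}2 .
\end{equation}
The estimate (\ref{exp}) is locally uniform in the region $|t|<\ga<\frac\pi2$.
\end{theo}

In particular, (\ref{BF}) holds with $\ep=2\min(1,\be)$. For $\ga<\frac\pi6$ we have $\be<1$ and $B\ne0$, so the exponent $\ep=8\ga/(\pi-2\ga)$ cannot be improved. It tends to zero with $\ga$, but the leading term survives in this limit. For $\ga=0$ we set $J(s)=2/s$, $\kappa=\frac1{12}$ and $F=\pi ab/(2\sin\f)$.

\begin{theo}\label{crit}
Let $\ga_0<\frac\pi2$ and $\z_0<1$. For the weights (\ref{D}) and (\ref{CL}), uniformly in $0\le\ga\le\ga_0$ and $|\z|\le\z_0$,
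\begin{equation}\label{unif}
Z_N=C_0(\ga)\,\nu^\kappa F^{N^2}\bigl(1+O(\ln^{-2}N)\bigr).
\end{equation}
On the critical line,
\begin{equation}\label{critZ}
Z_N=e^{-\z_R'(-1)}\left(2N\cos\frac{\pi\z}2\right)^{1/12}F^{N^2}\left(1-\frac{1+o(1)}{24\ln^2N}\right),
\end{equation}
where $\z_R$ is the Riemann zeta function.
\end{theo}

{\bf Remark.} In \cite[Theorem 2]{BB1} the relative error on the critical line is stated as $O(N^{-1})$. Formula (\ref{critZ}) agrees with the leading term found there and evaluates its universal constant, but it shows that the error is of exact order $\ln^{-2}N$.

In the last theorem $\vartheta_1$ and $\vartheta_4$ are the Jacobi theta functions with nome $e^{-\pi^2/(2\ga)}$, normalized so that $\vartheta_4$ has period $\pi$.

\begin{theo}\label{anti}
In the antiferroelectric phase,
\[
Z_N=C\,\vartheta_4(N\f)\,F^{N^2}(1-\ep_N),
\]
where
\begin{equation}\label{AFC}
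F=\frac{\pi ab\,\vartheta_1'(0)}{2\ga\,\vartheta_1(\f)},\qquad
C=\frac2{\vartheta_4(0)}\prod_{l=1}^\infty\bigl(1+e^{-4\ga l}\bigr)^2 .
\end{equation}
Here $\ep_N\ge0$ for all $N$, and $\ep_N=O\bigl(\tanh^{2N}\frac{\pi^2}{4\eta}\bigr)$ for every $0<\eta<\ga-|t|$.
\end{theo}

The three product formulae, for which we refer to \cite{CP2}, \cite{BF}, provide tests of Theorem \ref{main}. They are not used in the proofs.

{\bf The free fermion line, $\ga=\frac\pi4$.} Here $J(s)=1/\sinh\frac s2$ and $\kappa=\mu=B=0$. Hence $C=1$ and the corrections (\ref{first}) vanish, as they must, because $Z_N=1$.

{\bf The ice point, $\ga=\frac\pi3$, $t=0$.} Here $B=0$, and $\Theta_{02}\nu^{-2}=-\frac{115}{15552N^2}$ is the correction known from the ASM formula. Numerically, $\ln C_0(\frac\pi3)\approx-0.15905$. With $M=3$, formula (\ref{exp}) then gives $42.00$ for the number of ASMs of order four, which is $42$.

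{\bf The 3-enumeration, $\ga=\frac\pi6$, $t=0$.} Here $\be=1$, so the three corrections have the same order. We have $\Theta_{02}=\frac{67}{3888}$ and $B=\frac1{36}$, and the corrections add up to
\[
\frac{8-27(-1)^N}{1944N^2}.
\]
This agrees with the exact relation $\tau_{N+1}\tau_{N-1}/\tau_N^2=9N^2-\frac12(1-(-1)^N)$. (The arXiv version of \cite{BF} has $104$ in place of $8$, because of an arithmetical slip in its Appendix A.)

{\bf The method and related work.} We divide $\tau_N$ by the Hankel determinant of a solvable weight with the same tails. This strategy was used for perturbed Laguerre weights by Basor, Chen and Widom \cite{BCW}, and in the ferroelectric phase by Bleher and Liechty \cite{BL1}. Recently Liao and Zhang \cite{LZ} used a closely related comparison with a reference weight, for $a,b\le c$, to study ratios of partition functions with two inhomogeneities. Other Fredholm determinant representations of $Z_N$ were given by Slavnov \cite{Sl1} and by Colomo and Pronko \cite{CP1}, the latter also in terms of Meixner--Pollaczek polynomials.

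Our determinant is close to that of a generalized sine kernel, whose asymptotics for analytic data were studied in \cite{KKMST}, \cite{Sl2}. We use an exact identity for it, Proposition \ref{BO}, which also covers the nonanalytic symbol arising at $\ga=0$. This identity is a variant of the Geronimo--Case--Borodin--Okounkov formula \cite{GC}, \cite{BO}, \cite{BC}; see \cite{GZ} for related formulae on the circle.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{S2} reduces $Z_N$ to a Fredholm determinant, and Section \ref{S3} expands its kernel in the trace norm.
\item Section \ref{S4} finds the determinant and the resolvent of the leading kernel, and Section \ref{S5} evaluates the integrals that make up $C_0(\ga)$.
\item Section \ref{S6} proves Theorems \ref{main} and \ref{crit}. Section \ref{S7}, which is independent of Sections \ref{S3}--\ref{S6}, proves Theorem \ref{anti}.
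\end{itemize}

\section{Rescaling and Factorization of the Weight}\label{S2}

In Sections \ref{S2}--\ref{S5} the weights are (\ref{D}) or (\ref{CL}), and all estimates are uniform in $0\le\ga\le\ga_0$, $|\z|\le\z_0$. For $\ga=0$ we put $p=q=\infty$.

We start from the Laplace transforms, see \cite{Z}, \cite{BF},
\[
\phi=\int_\R e^{tx}\,\frac{\sinh\frac x2(\pi-2\ga)}{\sinh\frac{\pi x}2}\,dx\quad(\ga>0),\qquad
\phi=\int_\R e^{\z x-|x|}dx\quad(\ga=0).
\]
After the substitution $x=\pi y/\ga$, respectively $x=\pi y$, the integrand becomes $w_0(y)\sg(y)$, where
\begin{equation}\label{sigma}
w_0(y)=\frac{e^{\pi\z y}}{2\cosh\pi y},\qquad
\sg(y)=\bigl(1+e^{-2\pi|y|}\bigr)\frac{1-e^{-2\pi q|y|}}{1-e^{-2\pi p|y|}}.
\end{equation}
For $\ga=0$ the last fraction is $1$. For $\ga>0$ we have $\sg=2\cosh\pi y\,\sinh\pi qy/\sinh\pi py$. Set
\[
g=\sg-1,\qquad \rho=1-\sg^{-1},\qquad V=\ln\sg .
\]

The weight $w_0$ belongs to the Meixner--Pollaczek polynomials $P_n=P_n^{(1/2)}(y;\f)$, see \cite[\S9.7]{KLS}. They are generated by
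\begin{equation}\label{gen}
G(z)=\sum_{n\ge0}P_n(y)z^n=(1-ze^{i\f})^{\al-1}(1-ze^{-i\f})^{-\al},\qquad \al=\tfrac12+iy.
\end{equation}
The leading coefficient of $P_n$ is $(2\sin\f)^n/n!$, and $\int P_nP_kw_0\,dy=\de_{nk}/(2\sin\f)$. Hence the $N\times N$ Hankel determinant of $w_0$ is $(\prod_{n<N}n!)^2(2\sin\f)^{-N^2}$.

Let $K_N$ be the orthogonal projection in $L^2(\R)$ onto the span of $\sqrt{w_0}\,P_n$, $n<N$. By the Christoffel--Darboux formula,
\begin{equation}\label{CD}
K_N(x,y)=N\sqrt{w_0(x)w_0(y)}\;\frac{P_N(x)P_{N-1}(y)-P_{N-1}(x)P_N(y)}{x-y}.
\end{equation}
The ratio of the Hankel determinants of $w_0\sg$ and $w_0$ is the determinant of $K_N\sg K_N$ on the range of $K_N$. Therefore (\ref{IK}) gives
\begin{equation}\label{DN}
Z_N=F^{N^2}D_N,\qquad D_N=\det(1+gK_N).
\end{equation}

{\bf Hankel operators.} We write $\hat h(s)=\frac1{2\pi}\int h(y)e^{isy}dy$. The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$. Let $\Pi_+$ and $\Pi_-=1-\Pi_+$ be the orthogonal projections of $L^2(\R)$ onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. The Fourier transform turns $\Pi_-$ into restriction to $s>0$, and $\Pi_-h\Pi_+$ into the operator on $L^2(0,\infty)$ with kernel $\hat h(s+s')$. In particular,
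\begin{equation}\label{HS}
\|\Pi_-h\Pi_+\|_2^2=\int_0^\infty s|\hat h(s)|^2ds .
\end{equation}

Let $\cW$ be the algebra of absolutely continuous functions $h\in L^1(\R)$ for which $h'$ has bounded variation, with the norm $\|h\|_\cW=\|h\|_{L^1}+\operatorname{Var}h'$. Peller's theorem \cite[Ch.~6]{Pel} bounds $\|[h,\Pi_+]\|_1$ by a constant times the Besov seminorm
\[
\int_0^\infty\|h(\cdot+s)-2h+h(\cdot-s)\|_{L^1}\,s^{-2}ds .
\]
The $L^1$ norm here is at most $\min(4\|h\|_{L^1},s^2\operatorname{Var}h')$. Together with two integrations by parts in $\hat h$, this gives
\begin{equation}\label{W}
\|[h,\Pi_+]\|_1+\|h\|_{L^\infty}+\sup_s\,(1+s^2)|\hat h(s)|\le{\rm const}\,\|h\|_\cW .
\end{equation}

\begin{lem}\label{reg}
We have $1-2\ga_0/\pi\le\sg\le2$. There is $\de>0$ such that, with $m(y)=1/\cosh\de y$, the functions $g/m^2$, $\rho/m^2$ and $V/m^2$ are bounded in $\cW$, uniformly in $0\le\ga\le\ga_0$.
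\end{lem}

\begin{proof}
By the concavity of $1-e^{-x}$, the last fraction in (\ref{sigma}) lies between $q/p=1-2\ga/\pi$ and $1$. Next,
\[
g=\cosh2\pi y-\frac{\sinh2\pi y}y\;y\coth\pi py=\frac{e^{-2\pi|y|}-e^{-2\pi q|y|}}{1-e^{-2\pi p|y|}}.
\]
The function $y\coth\pi py$, equal to $|y|$ for $p=\infty$, is convex and $1$-Lipschitz. So the first expression bounds $g$, $g'$ and the variation of $g'$ on $[-1,1]$. The second shows that $g,g',g''=O(e^{-2\pi\min(1,q)|y|})$ for $|y|\ge1$. This proves the claim for $g$. Both $\rho$ and $V$ equal $g$ times a smooth function of $g$.
\end{proof}

We fix this function $m$ and put $g_1=g/m^2$.

\begin{lem}\label{stab}
If $\tilde K$ is a kernel such that $\|m(K_N-\tilde K)m\|_1\le\ep\le1$, then $\det(1+g_1m\tilde Km)=D_N(1+O(\ep))$.
\end{lem}

\begin{proof}
We have $D_N=\det(1+g_1mK_Nm)$ and
\[
(1+g_1mK_Nm)^{-1}=1-g_1mK_N(1+K_NgK_N)^{-1}K_Nm .
\]
This inverse is uniformly bounded, because $1+K_NgK_N\ge1-2\ga_0/\pi$. Hence the ratio of the two determinants is $\det(1+X)$ with $\|X\|_1=O(\ep)$.
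\end{proof}

\section{Large $N$ Asymptotics of the Kernel}\label{S3}

For a function $f$, let $K[f]$ be the kernel
\[
K[f](x,y)=\frac{f(x)\overline{f(y)}-\overline{f(x)}f(y)}{2\pi i(x-y)}.
\]
Then $mK[f]m=K[mf]$. For $h\in\cW$ we have $K[h]=\bar h[\Pi_+,h]-h[\Pi_+,\bar h]$, so by (\ref{W}),
\begin{equation}\label{Lip}
\|K[h]-K[\tilde h]\|_1\le{\rm const}\,\|h-\tilde h\|_\cW\bigl(\|h\|_\cW+\|\tilde h\|_\cW\bigr).
\end{equation}
Put $\la=e^{2iN\f}$ and introduce the phase $\theta=\theta_0+\theta_1$, where
\begin{equation}\label{theta}
\begin{aligned}
\theta_0(y)&=y\ln\nu-\Im\ln\Ga(\tfrac12+iy),\\
\theta_1(y)&=-\left(y^2+\frac14\right)\left(\frac{\cos\f}\nu+\frac{(2+\cos2\f)\,y}{3\nu^2}\right).
\end{aligned}
\end{equation}

\begin{prop}\label{kernel}
There are polynomials $U_k(x,y)$ and $W_k(x,y)$, $k\ge1$, depending only on $\f$, such that for every $M\ge1$,
\begin{equation}\label{Kexp}
\Bigl\|m\Bigl(K_N-K[e^{i\theta}]-\sum_{k=1}^{M-1}\nu^{-k}R_k\Bigr)m\Bigr\|_1=O(N^{-M}),
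\end{equation}
where
\[
R_k(x,y)=2\Re\left[e^{i\theta(x)-i\theta(y)}U_k(x,y)+\la e^{-i\theta(x)-i\theta(y)}W_k(x,y)\right].
\]
Moreover,
\begin{equation}\label{UW}
U_1=0,\qquad W_1=-\frac1{2\pi},\qquad U_2=\frac{1-i(x-y)}{4\pi}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{CD}), $K_N=K[f_N]$, where
\[
f_N=e^{iN\f-i\pi\z/4}\sqrt{\frac{\pi Nw_0}{\sin\f}}\,\bigl(P_N-e^{i\f}P_{N-1}\bigr).
\]
This function is analytic in the strip $|\Im y|\le\frac14$.

{\bf Integral representation.} The function $G$ in (\ref{gen}) is analytic off the rays $e^{\pm i\f}[1,\infty)$, and it is $O(z^{-1})$ at infinity. Expanding the contour in Cauchy's formula, we get $P_n=P_n^++P_n^-$, where $P_n^\pm$ is the integral over a loop around $e^{\pm i\f}[1,\infty)$. The combination $P_N-e^{i\f}P_{N-1}$ corresponds to the generating function
\begin{equation}\label{gen2}
(1-ze^{i\f})^\al(1-ze^{-i\f})^{-\al}.
\end{equation}
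Collapse the loops onto the rays $z=e^{\pm i\f+s}$, $s>0$. The jumps produce the factors $\pm\pi^{-1}\sin\pi\al=\pm1/(\Ga(\al)\Ga(1-\al))$. We also have
\[
\frac{1-e^{s\pm2i\f}}{e^s-1}=e^{\pm i\pi\z/2}\,\frac{2\sin\f}s\,\chi(\pm s),\qquad
\chi(s)=\frac s2\left(\coth\frac s2-i\cot\f\right),
\]
and $2\pi w_0=e^{\pi\z y}\Ga(\al)\Ga(1-\al)$. After replacing $s$ by $s/N$, the two rays give the two terms of
\begin{equation}\label{fAB}
f_N=e^{i\theta_0}\cA_N+\la e^{-i\theta_0}\cB_N,
\end{equation}
where
\begin{equation}\label{AB}
\begin{aligned}
\cA_N&=\frac1{\Ga(1-\al)}\int_0^\infty e^{-s}s^{-\al}\chi(s/N)^\al ds,\\
\cB_N&=-\frac1{\nu\,\Ga(\al)}\int_0^\infty e^{-s}s^{\al}\chi(-s/N)^{-\al}ds .
\end{aligned}
\end{equation}

{\bf The Wronskian identity.} We have
\[
(1-2z\cos\f+z^2)G'=(2y\sin\f+\cos\f-z)G.
\]
Integration by parts along each loop shows that for $n\ge1$,
\[
(n+1)P^\pm_{n+1}-\bigl(2y\sin\f+(2n+1)\cos\f\bigr)P^\pm_n+nP^\pm_{n-1}=0 .
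\]
For real $y$ we have $P_n^-=\overline{P_n^+}$, and therefore
\[
|\cA_N|^2-|\cB_N|^2=-4\pi w_0\,N\Im\bigl(P_N^+\overline{P_{N-1}^+}\bigr).
\]
By the recurrence, the right side does not depend on $N$. Letting $N\to\infty$ in (\ref{AB}), we conclude that
\begin{equation}\label{Wr}
|\cA_N(y)|^2-|\cB_N(y)|^2=1,\qquad y\in\R .
\end{equation}

{\bf Expansion of $f_N$.} Termwise integration in (\ref{AB}) gives the formal series
\[
\cA=\sum_{k\ge0}\frac{(1-\al)_k}{N^k}\,[s^k]\chi(s)^\al,\qquad
\cB=-\frac\al\nu\sum_{k\ge0}\frac{(1+\al)_k}{N^k}\,[s^k]\chi(-s)^{-\al},
\]
whose coefficients are polynomials in $y$. Here $(\cdot)_k$ is the rising factorial and $[s^k]$ extracts a Taylor coefficient. Let $f^{(n)}$ be given by (\ref{fAB}) with $\cA_N,\cB_N$ replaced by the terms of these series of order $N^{-k}$, $k<n$. We claim that for all $n\ge1$ and $\eta>0$,
\begin{equation}\label{ferr}
f_N-f^{(n)}=O\bigl(N^{1-n}e^{\eta|y|}\bigr),\qquad|\Im y|\le\tfrac14 .
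\end{equation}

For real $s$ we have $\Re\chi\ge1$ and $\chi=O(1+|s|)$, and the derivatives of $\ln\chi$ are bounded. So the Taylor remainder of order $n$ of $\chi(\pm s)^{\pm\al}$ is $O(s^n(1+s)e^{\pi|y|})$ for $s>0$. By Stirling's formula, $1/\Ga(\al)$ and $1/\Ga(1-\al)$ are $O(e^{\pi|y|})$ in the strip, and $e^{\pm i\theta_0}=O(N(1+|y|))$. This proves (\ref{ferr}) with $\eta=3\pi$, for every $n$.

We also have $f_N=O(N^2)$ in the strip. Indeed, for $|z|<1$ the argument of $(1-ze^{i\f})/(1-ze^{-i\f})$ lies in $(\f-\pi,\f)$, while
\[
\sqrt{w_0}=O\bigl(e^{(\f-\pi/2)\Re y-\pi|\Re y|/2}\bigr).
\]
Hence $\sqrt{w_0}$ times (\ref{gen2}) is $O(N)$ on the circle $|z|=N/(N+1)$, and Cauchy's inequality applies.

Now let $\eta>0$ be arbitrary and put $Y=2(n+1)\eta^{-1}\ln N$. For $|y|\ge Y$, both $f_N$ and $f^{(n)}$ are $O(N^2e^{\eta|y|/2})$, which is $O(N^{1-n}e^{\eta|y|})$. For $|y|\le Y$, choose a fixed $n'>n$ so large that $N^{1-n'}e^{3\pi Y}\le N^{1-n}$. Then $f_N-f^{(n')}=O(N^{1-n})$, and $f^{(n')}-f^{(n)}$ is bounded by $N^{1-n}$ times a polynomial in $|y|$. This proves (\ref{ferr}). By Cauchy's inequality, the same bound holds on $\R$ for the first two derivatives.

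{\bf Expansion of the kernel.} Let $\tilde\cA$ and $\tilde\cB$ be the formal series $e^{-i\theta_1}\cA$ and $e^{i\theta_1}\cB$, truncated to the powers $\nu^{-k}$, $k<n$. Put $\tilde f=e^{i\theta}\tilde\cA+\la e^{-i\theta}\tilde\cB$. On $\R$, the Taylor remainder of order $n$ of $e^{\pm i\theta_1}$, together with its first two derivatives, is bounded by $\nu^{-n}$ times a polynomial. So (\ref{ferr}) with $\eta<\de$ gives
\[
\|m(f_N-\tilde f)\|_\cW=O(N^{1-n}),\qquad \|m\tilde f\|_\cW=O(\ln^2N).
\]
By (\ref{Lip}), $\|m(K_N-K[\tilde f])m\|_1=O(N^{2-n})$. Next,
\[
K[\tilde f]=2\Re\frac{e^{i\theta(x)-i\theta(y)}U(x,y)+\la e^{-i\theta(x)-i\theta(y)}W(x,y)}{2\pi i(x-y)},
\]
where
\[
U=\tilde\cA(x)\overline{\tilde\cA(y)}-\overline{\tilde\cB(x)}\tilde\cB(y),\qquad
W=\tilde\cB(x)\overline{\tilde\cA(y)}-\overline{\tilde\cA(x)}\tilde\cB(y).
\]
By (\ref{Wr}), $U(y,y)-1$ is $\nu^{-n}$ times a real polynomial in $y$ and $\nu^{-1}$. Hence the part $U(y,y)$ of $U(x,y)$ contributes $K[e^{i\theta}]$, with an error $O(N^{-n}\ln^2N)$ in the norm of (\ref{Kexp}); to see this, apply (\ref{Lip}) to $\sqrt m\,e^{i\theta}$. The quotients
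\[
\frac{U(x,y)-U(y,y)}{2\pi i(x-y)},\qquad \frac{W(x,y)}{2\pi i(x-y)}
\]
are polynomials in $x,y,\nu^{-1}$ that vanish at $\nu^{-1}=0$. For $k<n$, their coefficients of $\nu^{-k}$ do not depend on $n$, and we call them $U_k$ and $W_k$. Each monomial in $x,y$ gives a rank one operator whose norm, after multiplication by $m$ on both sides, is independent of $N$. Taking $n=M+2$, we obtain (\ref{Kexp}).

Finally, $\chi(s)=1-\frac i2s\cot\f+\frac1{12}s^2+O(s^4)$ and $\al(1-\al)=y^2+\frac14$, so that
\[
\cA=1+\Bigl(y^2+\frac14\Bigr)\left[-\frac{i\cot\f}{2N}+\frac{2-\al}{N^2}\left(\frac1{12}+\frac{(1-\al)\cot^2\f}8\right)\right]+O(N^{-3}).
\]
This gives $\ln\cA=i\theta_1+(y^2+\frac14)/(2\nu^2)+O(\nu^{-3})$. Since $\cB=-\al/\nu+O(\nu^{-2})$, we get
\[
U=1+\frac{(x-y)^2+i(x-y)}{2\nu^2}+O(\nu^{-3}),\qquad W=-\frac{i(x-y)}\nu+O(\nu^{-2}),
\]
and (\ref{UW}) follows.
\end{proof}

\section{Determinant and Resolvent of the Leading Kernel}\label{S4}

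Put $u=e^{2i\theta}$ and $\Pi_u=u\Pi_+\bar u$. A comparison of kernels shows that
\[
S:=e^{i\theta}K[e^{i\theta}]e^{-i\theta}=\Pi_+-\Pi_u .
\]
If $h$ and $hu$ belong to $\cW$, then $hS=[h,\Pi_+]-[hu,\Pi_+]\bar u$ is of trace class. By Lemma \ref{reg} this applies to $h=g$, $g/m$ and $V$, since the derivatives of $\theta$ grow at most polynomially.

Let $\sg_\pm=\exp(\Pi_\pm V)$, so that $\sg=\sg_+\sg_-$ and $\sg_-=\overline{\sg_+}$. We have $\hat V\in L^1\cap L^2$. Hence $\sg_+$ and $\sg_+^{-1}$ are bounded and continuous in the closed upper half-plane, tend to $1$ at infinity, and belong to $1+H^2_+$. Define
\begin{equation}\label{H}
r=\rho u\sg_+^2,\qquad H=\Pi_-r\Pi_+=(\Pi_-\rho u\Pi_+)\,\sg_+^2\Pi_+ .
\end{equation}
By (\ref{W}), $H$ is of trace class.

\begin{prop}\label{BO}
We have
\begin{equation}\label{BOf}
\det(1+gS)=\exp\left(\frac1\pi\int_\R V\theta'\,dy+\int_0^\infty s|\hat V(s)|^2ds\right)\det(1-HH^*).
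\end{equation}
\end{prop}

\begin{proof}
We use two standard facts about bounded operators, see \cite{BS}. If $X-Y$ is of trace class, then $\det(e^Xe^{-Y})=e^{\Tr(X-Y)}$. If $[X,Y]$ is of trace class, then $\det(e^Xe^Ye^{-X}e^{-Y})=e^{\Tr[X,Y]}$; this is the Helton--Howe--Pincus formula.

The operators
\[
1-\rho\Pi_-=\sg_+^{-1}(\sg_+\Pi_++\sg_-^{-1}\Pi_-),\qquad
1-\rho\Pi_+=\sg_-^{-1}(\sg_+^{-1}\Pi_++\sg_-\Pi_-)
\]
are invertible, because the two expressions in parentheses are inverse to each other. It follows that
\begin{equation}\label{inv}
\Pi_\pm(1-\rho\Pi_\pm)^{-1}=\sg_\pm\Pi_\pm\sg_\mp .
\end{equation}
Since $\sg(1-\rho\Pi_-)=1+g\Pi_+$, we can write
\[
1+gS=\sg(1-\rho\Pi_--\rho\Pi_u)=(1+g\Pi_+)(1-T)(1-\rho\Pi_u),
\]
where, by (\ref{inv}),
\[
T=(1-\rho\Pi_-)^{-1}\rho\Pi_-\,\rho\Pi_u(1-\rho\Pi_u)^{-1}=\rho\sg_-H\sg_-\bar u .
\]
Hence $\det(1-T)=\det(1-H\bar r)=\det(1-HH^*)$. It remains to find the determinant of
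\[
(1+g\Pi_+)(1-\rho\Pi_u)=\bigl[(1+g\Pi_+)e^{-V\Pi_+}\bigr]\,\bigl[e^{V\Pi_+}e^{-V\Pi_u}\bigr]\;u\bigl[e^{V\Pi_+}(1-\rho\Pi_+)\bigr]\bar u .
\]
The determinant of the middle bracket is $e^{\Tr VS}$. The trace class operator $VS$ has a continuous kernel with diagonal $V\theta'/\pi$, so $\Tr VS=\frac1\pi\int V\theta'$.

The commutator $[V,\Pi_+]$ is of trace class. The exponential series then shows that $e^{V\Pi_+}\equiv1+g\Pi_+$ and $e^{-V\Pi_+}\equiv1-\rho\Pi_+$ modulo trace class. So the two outer brackets have determinants, and their product is $\det[(1+g\Pi_+)(1-\rho\Pi_+)]$. This operator is the identity on $H^2_-$, and its compression to $H^2_+$ is $\Pi_+\sg\Pi_+\sg^{-1}\Pi_+$. Following Widom \cite{Wid}, we write the compression as $e^Xe^Ye^{-X}e^{-Y}$, where $X$ and $Y$ are the Toeplitz operators on $H^2_+$ with symbols $\Pi_-V$ and $\Pi_+V$. Since $[X,Y]=\Pi_+V\Pi_-V\Pi_+$, formula (\ref{HS}) completes the proof.
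\end{proof}

If $\|H\|<1$, then $1+gS$ is invertible by (\ref{BOf}). For functions $h_1,h_2$ of polynomial growth we then define
\[
\cM(h_1,h_2)=\int_\R\overline{h_2}\;(1+gS)^{-1}(gh_1)\,dy .
\]
The integral converges, because $f=(1+gS)^{-1}(gh_1)$ equals $g\cdot(h_1-Sf)$.

\begin{prop}\label{res}
Let $\|H\|<1$, and put $v(h)=\bigl(\Pi_-(\sg_+\rho h),\,\Pi_+(\sg_-\rho\bar uh)\bigr)\in H^2_-\oplus H^2_+$. Then
\begin{equation}\label{M}
\cM(h_1,h_2)=\int_\R\rho h_1\overline{h_2}\,dy+
\left\langle\begin{pmatrix}1&-H\\-H^*&1\end{pmatrix}^{-1}v(h_1),\,v(h_2)\right\rangle .
\end{equation}
In particular, the form $\cM$ is Hermitian.
\end{prop}

\begin{proof}
With $f$ as above, write $\Pi_-f=\sg_-\xi_-$ and $\Pi_+(\bar uf)=\sg_+\xi_+$, where $\xi_\pm\in H^2_\pm$. The equation for $f$ reads
\begin{equation}\label{feq}
f=\rho\,(h_1+\Pi_-f+\Pi_uf)=\rho\,(h_1+\sg_-\xi_-+u\sg_+\xi_+).
\end{equation}
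Move either $\rho\Pi_-f$ or $\rho\Pi_uf$ to the left side and apply (\ref{inv}). This gives $(\xi_--H\xi_+,\ \xi_+-H^*\xi_-)=v(h_1)$. Now integrate (\ref{feq}) against $\overline{h_2}$.
\end{proof}

\section{Evaluation of the Constant}\label{S5}

\begin{prop}\label{const}
The exponent in (\ref{BOf}) is equal to
\begin{equation}\label{expo}
\kappa\ln\nu+\ln C_0(\ga)-\frac{(2+\cos2\f)\,\mu}{3\nu^2}.
\end{equation}
In addition, $\ln C_0(0)=-\z_R'(-1)$.
\end{prop}

\begin{proof}
Let $L_d(y)=\ln(1-e^{-2\pi d|y|})$ and $L_\infty=0$. By (\ref{sigma}), $V=L_2-L_1+L_q-L_p$. Expanding the logarithm, we find
\[
\frac1\pi\int L_d\,dy=-\frac1{6d},\qquad \frac1\pi\int y^2L_d\,dy=-\frac1{180d^3},
\]
and
\[
\hat L_d(s)=-\sum_{n\ge1}\frac{2d}{s^2+(2\pi dn)^2}=\frac d{s^2}-\frac1{2s}\coth\frac s{2d}.
\]
Since $\kappa=\frac1{12}-\frac1{6pq}$ and $\coth\frac s4-\coth\frac s2=1/\sinh\frac s2$, it follows that
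\begin{equation}\label{mom}
\frac1\pi\int V\,dy=\kappa,\qquad\frac1\pi\int\Bigl(3y^2+\frac14\Bigr)V\,dy=\mu,\qquad
\hat V(s)=\frac1{2s}\left(J(s)-\frac1{\sinh\frac s2}\right).
\end{equation}
These formulae include the case $\ga=0$. As $V$ is even, $\frac1\pi\int V\theta_1'$ is the last term of (\ref{expo}). By Gauss's integral for the digamma function,
\[
\theta_0'(y)=\ln\nu+\int_0^\infty\left(\frac{\cos sy}{2\sinh\frac s2}-\frac{e^{-s}}s\right)ds .
\]
The integrand is $O((1+y^2)e^{-s/2})$, so Fubini's theorem gives
\[
\frac1\pi\int V\theta_0'\,dy=\kappa\ln\nu+\int_0^\infty\left(\frac{\hat V(s)}{\sinh\frac s2}-\frac{\kappa e^{-s}}s\right)ds .
\]
By (\ref{mom}),
\[
s\hat V(s)^2+\frac{\hat V(s)}{\sinh\frac s2}=\frac1{4s}\left(J(s)^2-\frac1{\sinh^2\frac s2}\right),
\]
and (\ref{expo}) follows.

For the last claim we use $1/(4\sinh^2\frac s2)=\sum_{n\ge1}ne^{-ns}$. Its Mellin transform is $\Ga(z)\z_R(z-1)$ for $\Re z>2$. By analytic continuation, the same expression is the Mellin transform of $1/(4\sinh^2\frac s2)-s^{-2}$ for $0<\Re z<2$. Since $\z_R(-1)=-\frac1{12}$,
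\[
\ln C_0(0)=-\lim_{z\to+0}\Ga(z)\left(\z_R(z-1)+\tfrac1{12}\right)=-\z_R'(-1).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{crit}}\label{S6}

{\bf Proof of Theorem \ref{crit}.} Combine Lemma \ref{stab}, Proposition \ref{kernel} with $M=1$, and Propositions \ref{BO} and \ref{const}. We obtain, uniformly,
\begin{equation}\label{master}
D_N=C_0(\ga)\,\nu^\kappa\det(1-HH^*)\bigl(1+O(N^{-1})\bigr).
\end{equation}
Let $L=\ln\nu$ and write $\rho u=e^{2iLy}h$. By Lemma \ref{reg} and (\ref{theta}), the function $h$ is bounded in $\cW$, uniformly in $N$ as well. Therefore $\widehat{\rho u}(s)=\hat h(s+2L)=O((s+2L)^{-2})$ for $s\ge0$. Since $|\sg_+^2|=\sg\le2$, formulae (\ref{HS}) and (\ref{H}) give $\|H\|_2=O(L^{-1})$. Hence
\begin{equation}\label{detH}
\det(1-HH^*)=1-\|H\|_2^2+O(\|H\|_2^4),
\end{equation}
and (\ref{unif}) is proved.

Let $\ga=0$. Then $\rho=1/(1+e^{2\pi|y|})$. The function $h$ is smooth on each closed half-line, with derivatives that decay exponentially, uniformly in $N$. At the origin $h'$ has the jump $-\pi u(0)=-\pi+O(N^{-1})$. Three integrations by parts give
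\[
\hat h(s)=\frac{u(0)}{2s^2}+O(s^{-3}),\qquad s\to\infty .
\]
Apply the unitary dilation $s\mapsto Ls$, $y\mapsto y/L$ to the two factors of $H$ in (\ref{H}). The first factor, multiplied by $L$, gets the kernel $L^2\hat h(L(s+s'+2))$, which converges to $\frac12(s+s'+2)^{-2}$ in the Hilbert--Schmidt norm. The second factor becomes multiplication by $\sg_+(y/L)^2$ on $H^2_+$. It converges strongly to the constant $\sg_+(0)^2$, of modulus $2$, and its adjoint converges strongly as well. Thus the product converges in the Hilbert--Schmidt norm, and
\[
\lim_{N\to\infty}L^2\|H\|_2^2=\int_0^\infty\frac{s\,ds}{(s+2)^4}=\frac1{24}.
\]
Together with (\ref{master}), (\ref{detH}) and the value of $C_0(0)$, this gives (\ref{critZ}). \qed

\medskip

{\bf Proof of Theorem \ref{main}.} From now on $(\ga,t)$ varies in a compact subset of the disordered phase. Put $\ep=\nu^{-1}+\nu^{-\be}$. We say that a quantity with values in a Banach space {\it has an expansion} if, for every $M$, it equals
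\[
\sum_{j+k<M}c_{jk}\nu^{-j\be-k}+O(\ep^M),
\]
with coefficients $c_{jk}$ independent of $N$.

{\bf Evaluation of the Wiener--Hopf factor.} We claim that
\begin{equation}\label{sp}
\sg_+(y)=\sqrt{\frac{2\pi q}p}\;\frac{\Ga(1-ipy)}{\Ga(\frac12-iy)\,\Ga(1-iqy)}\,\bigl(p^pq^{-q}\bigr)^{iy}.
\end{equation}
The right side is analytic and free of zeros in a half-plane $\Im y\ge-\eta$ with $\eta>0$. By Stirling's formula it tends to $1$ at infinity there. By the reflection formula its squared modulus on $\R$ is $\sg$. So its ratio to $\sg_+$ extends by reflection to an entire function with limit $1$ at infinity, and (\ref{sp}) follows. The reflection formula also gives
\begin{equation}\label{ru}
\rho\,e^{2i\theta_0}=\frac{\sinh\pi(q-1)y}{2\pi\sinh\pi qy}\,\Ga(\tfrac12-iy)^2\,\nu^{2iy}.
\end{equation}
The only singularities of this function in the closed upper half-plane are at most simple poles at $y=ij/q$, $j\ge1$. It decays exponentially as $\Re y\to\pm\infty$ in each horizontal strip.

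\begin{lem}\label{four}
Let $h=y^n\sg_+^l\rho u$ with integers $n,l\ge0$. Then $\hat h$ has an expansion in the norm $\sup_{s\ge0}(1+s^2)|\hat h(s)|$, and only terms with $j\ge1$ occur. In this norm,
\begin{equation}\label{rhat}
\hat r(s)=B\nu^{-\be}e^{-\be s/2}+O(\ep^2).
\end{equation}
\end{lem}

\begin{proof}
Expand the factor $e^{2i\theta_1}$ of $u$ in powers of $\nu^{-1}$ up to $\nu^{-M}$. The coefficients are polynomials in $y$. The remainder changes $h$ by $O(\nu^{-M-1}\ln^2\nu)$ in $\cW$, which is admissible by (\ref{W}). In each of the other terms, move the line of integration up to $\Im y=(M+\frac12)/q$. The pole $ij/q$ contributes a constant multiple of $\nu^{-j\be}e^{-js/q}$, and the new integral is $O(\nu^{-M\be}e^{-s/q})$. This proves the first claim. By (\ref{sp}) and (\ref{ru}),
\[
re^{-2i\theta_1}=\frac qp\,\frac{\sinh\pi(q-1)y}{\sinh\pi qy}\,\frac{\Ga(1-ipy)^2}{\Ga(1-iqy)^2}\,\bigl(\nu p^pq^{-q}\bigr)^{2iy}.
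\]
The residue at $y=i/q$, multiplied by $i$, is
\[
\frac{\sin(\pi/q)}{\pi p}\,\Ga\Bigl(1+\frac pq\Bigr)^2q^2p^{-2p/q}\,\nu^{-\be}=B\nu^{-\be},
\]
because $p/q=1+\be/2$. This gives (\ref{rhat}).
\end{proof}

By Lemma \ref{four} and (\ref{HS}), $H$ has an expansion in the Hilbert--Schmidt norm, and $\|H\|_2=O(\ep)$. Hence $\ln\det(1-HH^*)=-\sum_{n\ge1}\frac1n\Tr(HH^*)^n$ has an expansion. By (\ref{rhat}),
\begin{equation}\label{t20}
\ln\det(1-HH^*)=-\frac{B^2}{\be^2}\,\nu^{-2\be}+O(\ep^3).
\end{equation}

{\bf Existence of the expansion.} Let $h_1,h_2$ be of the form $y^n$ or $y^nu$. Since $\Pi_+\bar f=\overline{\Pi_-f}$, Lemma \ref{four} applies to every ingredient of (\ref{M}) that contains $u$ or $\bar u$. Thus $\int\rho h_1\overline{h_2}$, and each component of $v(h_1)$ and $v(h_2)$, either is independent of $N$, or has an expansion and is $O(\ep)$. Therefore $\cM(h_1,h_2)$ has an expansion, and
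\begin{equation}\label{mixed}
\cM(y^nu,y^l)=O(\ep).
\end{equation}

Fix $M$. Conjugation by $e^{i\theta}$ turns the kernel $\sum_{k<M}\nu^{-k}R_k$ into
\begin{equation}\label{rank}
\sum_{k=1}^{M-1}\nu^{-k}\left[u(x)U_k\overline{u(y)}+\overline{U_k}+\la W_k\overline{u(y)}+\bar\la u(x)\overline{W_k}\right]
=\sum_{i,l}X_{il}\,h_i(x)\overline{h_l(y)}.
\end{equation}
Here $\{h_i\}$ is a finite list of functions $y^n$ and $y^nu$. The matrix $X$ is a polynomial in $\nu^{-1}$ without constant term, whose coefficients are linear combinations of $1,\la,\bar\la$. Let $\mathsf M$ be the matrix with entries $\mathsf M_{li}=\cM(h_i,h_l)$. Adding the finite rank kernel (\ref{rank}) to $S$ multiplies $\det(1+g_1mSm)=\det(1+gS)$ by $\det(1+X\mathsf M)$. So Lemma \ref{stab} and Propositions \ref{kernel}, \ref{BO} and \ref{const} give
\begin{equation}\label{full}
\begin{aligned}
\ln\frac{D_N}{C_0(\ga)\nu^\kappa}={}&-\frac{(2+\cos2\f)\mu}{3\nu^2}+\ln\det(1-HH^*)\\
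&+\ln\det(1+X\mathsf M)+O(N^{-M}).
\end{aligned}
\end{equation}
Expand the last logarithm in powers of $X\mathsf M=O(\nu^{-1})$. Each factor $\la^{\pm1}$ comes with at least one factor $\nu^{-1}$. We therefore get a series of the form (\ref{exp}) with $\deg\Theta_{jk}\le k$, and its terms with $j+k<M$ do not change when $M$ is increased. It remains to compute the terms with $j+k\le2$.

{\bf Evaluation of the matrix elements.} Since $\sg_\pm\rho=\sg_\pm-\sg_\mp^{-1}$, we have
\[
v(1)=\bigl(1-\sg_-^{-1},\ \Pi_+(\sg_-\rho\bar u)\bigr),\qquad v(u)=\bigl(\Pi_-(\sg_+\rho u),\ 1-\sg_+^{-1}\bigr).
\]
Substitution into (\ref{M}) gives
\[
\cM(y^n,1)=m_n+O(\ep),\qquad\cM(y^nu,u)=\overline{m_n}+O(\ep),\qquad m_n=\int y^n\rho\sg_+\,dy .
\]
To find $m_0$ and $m_1$, we use the identity
\[
\exp\left(\frac1{2\pi i}\int\frac{V(y)\,dy}{y-z}\right)=1+\frac1{2\pi i}\int\frac{\rho(y)\sg_+(y)\,dy}{y-z},\qquad z\notin\R .
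\]
It holds because both sides tend to $1$ at infinity and have the jump $\sg_+-\sg_-^{-1}$ across $\R$. As $z\to i\infty$, the left side is $\exp(\frac{i\kappa}{2z}+O(z^{-3}))$, by (\ref{mom}) and the evenness of $V$. Comparing coefficients, we get
\[
m_0=\pi\kappa,\qquad m_1=\frac{i\pi\kappa^2}4 .
\]
In $\cM(u,1)$ we also keep the term of (\ref{M}) that is linear in $H$. With (\ref{rhat}), this gives
\[
\begin{aligned}
\cM(u,1)&=\int\rho u\left[1+2(\sg_+-1)+(\sg_+-1)^2\right]dy+O(\ep^2)\\
&=2\pi\hat r(0)+O(\ep^2)=2\pi B\nu^{-\be}+O(\ep^2).
\end{aligned}
\]

{\bf Evaluation of the first corrections.} Take $M=3$ and use (\ref{UW}). By (\ref{mixed}), the contribution of $W_2$ is $O(\ep^3)$. The linear term is therefore
\[
\begin{aligned}
\Tr X\mathsf M&=-\frac{\Re\bigl(\bar\la\cM(u,1)\bigr)}{\pi\nu}+\frac{2\,(m_0+im_1-i\overline{m_1})}{4\pi\nu^2}+O(\ep^3)\\
&=-\frac{2B\cos2N\f}{\nu^{1+\be}}+\frac{2\kappa-\kappa^2}{4\nu^2}+O(\ep^3).
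\end{aligned}
\]
The quadratic term is
\[
-\frac12\Tr(X\mathsf M)^2=-\frac{\cM(1,1)\,\cM(u,u)}{4\pi^2\nu^2}+O(\ep^3)=-\frac{\kappa^2}{4\nu^2}+O(\ep^3),
\]
and the higher terms are $O(\nu^{-3})$. Insert these formulae and (\ref{t20}) into (\ref{full}). No terms with $j+k<2$ appear, and those with $j+k=2$ are (\ref{first}). By (\ref{DN}), this proves (\ref{exp}), and hence (\ref{C}). \qed

\section{Proof of Theorem \ref{anti}}\label{S7}

For the weights (\ref{AF}),
\[
\phi(t)=\coth(\ga-t)+\coth(\ga+t)=2\sum_{l\in\Z}e^{2tl-2\ga|l|}=\sum_{l\in\Z}w_0(l)\sg(l),
\]
where, in this section,
\[
w_0(l)=\frac{e^{2tl}}{\cosh2\ga l},\qquad\sg=1+g,\qquad g(l)=e^{-4\ga|l|}.
\]
Let $\phi_0(t)=\sum_lw_0(l)$ and $\tau_N^0=\det(\phi_0^{(i+k)})_{0\le i,k<N}$. As in Section \ref{S2},
\begin{equation}\label{af1}
\tau_N=\tau_N^0\det(1+gK_N),
\end{equation}
where $K_N$ is now the orthogonal projection in $\ell^2(\Z)$ onto $\sqrt{w_0}$ times the polynomials of degree less than $N$.

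{\bf Evaluation of $\tau_N^0$.} Put
\[
\Phi(x)=\frac{\vartheta_1'(0)\,\vartheta_4(x)}{\vartheta_4(0)\,\vartheta_1(x)},\qquad
\Psi(t)=\frac\pi{2\ga}\,\Phi\Bigl(\frac\pi2+\frac{\pi t}{2\ga}\Bigr).
\]
Then $\Psi(t+i\pi)=\Psi(t)$ and $\Psi(t+2\ga)=-\Psi(t)$. The function $\Psi$ is analytic for $|\Re t|<\ga$, so $\Psi=\sum_lc_le^{2lt}$ there. In the rectangle with vertices $\pm\frac{i\pi}2$ and $2\ga\pm\frac{i\pi}2$, its only pole is $t=\ga$, with residue $-1$. Integrating $\Psi(t)e^{-2lt}$ around this rectangle, we find $c_l(1+e^{-4\ga l})=2e^{-2\ga l}$. Hence $\Psi=\phi_0$.

The determinant formula of Frobenius \cite{Fr}, with its parameter taken at a half-period, states that
\[
\det\bigl(\Phi(x_i+y_k)\bigr)_{i,k=1}^N=\vartheta_1'(0)^N\,\frac{\vartheta_4\bigl(\sum_i(x_i+y_i)\bigr)}{\vartheta_4(0)}\,
\frac{\prod_{i<k}\vartheta_1(x_k-x_i)\,\vartheta_1(y_k-y_i)}{\prod_{i,k}\vartheta_1(x_i+y_k)} .
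\]
Divide by $\prod_{i<k}(x_k-x_i)(y_k-y_i)$, and let $x_i\to\f$ and $y_i\to0$. This gives
\begin{equation}\label{af2}
\frac{\tau_N^0}{\bigl(\prod_{n<N}n!\bigr)^2}=\frac{\vartheta_4(N\f)}{\vartheta_4(0)}\left(\frac{\pi\vartheta_1'(0)}{2\ga\,\vartheta_1(\f)}\right)^{N^2}.
\end{equation}

{\bf Evaluation of the Fredholm determinant.} Let $\rho=g/\sg$ and $T_N=\rho^{1/2}(1-K_N)\rho^{1/2}$. Then $1+g^{1/2}K_Ng^{1/2}=\sg^{1/2}(1-T_N)\sg^{1/2}$, and so
\begin{equation}\label{af3}
\det(1+gK_N)=2\prod_{l=1}^\infty\bigl(1+e^{-4\ga l}\bigr)^2\,\det(1-T_N).
\end{equation}
By (\ref{IK}) and (\ref{af1})--(\ref{af3}), the formula of Theorem \ref{anti} holds with $\ep_N=1-\det(1-T_N)$. Since $0\le T_N\le1$, we have $0\le\ep_N\le\Tr T_N$.

To estimate the trace, note that $1-K_N(l,l)$ is the squared distance from the $l$-th basis vector to the range of $K_N$. Thus
\begin{equation}\label{af4}
1-K_N(l,l)=\frac1{w_0(l)}\min_{\deg P<N}\sum_{n\in\Z}w_0(n)\,|\de_{nl}-P(n)|^2 .
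\end{equation}
Fix $0<\eta<\ga-|t|$ and put $z_0=\tanh\frac{\pi^2}{4\eta}$. The function $s(z)=\frac{2\eta}\pi\ln\frac{1+z}{1-z}$ maps the unit disk onto the strip $|\Im s|<\eta$, and it maps $[-z_0,z_0]$ onto $[-\pi,\pi]$. Write
\[
e^{ins(z)}=\sum_{k\ge0}\pi_k(n)z^k .
\]
Here $\pi_k$ is a polynomial of degree at most $k$, and $|\pi_k(n)|\le e^{\eta|n|}$ by Cauchy's inequality. Substitute this series into
\[
\de_{nl}=\frac1{2\pi}\int_{-\pi}^\pi e^{-ils}e^{ins}ds
\]
and keep the terms with $k<N$. We obtain a polynomial $P$ of degree less than $N$ such that
\[
|\de_{nl}-P(n)|\le\frac{e^{\eta|n|}z_0^N}{1-z_0},\qquad n\in\Z .
\]
By (\ref{af4}) and the inequality $\rho\le g$,
\[
\Tr T_N\le\frac{z_0^{2N}}{(1-z_0)^2}\,\sum_{l\in\Z}\frac{g(l)}{w_0(l)}\;\sum_{n\in\Z}w_0(n)e^{2\eta|n|}.
\]
Both sums converge, because $g(l)/w_0(l)\le e^{-2(\ga-|t|)|l|}$ and $w_0(n)\le2e^{-2(\ga-|t|)|n|}$. Hence $\ep_N=O(z_0^{2N})$, as claimed. \qed

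\end{document}
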